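\documentclass[leqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
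\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Casimir elements of Jacobi groups of arbitrary type and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the center of the enveloping algebra of the maximal central extension of $\fs\ltimes V$, for every complex semisimple Lie algebra $\fs$ and every symplectic $\fs$-module $V$ without invariants. For $\fs$ simple we determine exactly when this center is a polynomial algebra. The center is finitely generated if $\fs$ has rank at most~2, but in rank~3 it need not be.
\end{abstract}

\section{Introduction}

Real analytic Jacobi forms are defined as eigenfunctions of the center of an enveloping algebra; see Berndt and Schmidt \cite{BS98} for the classical Jacobi group. To treat lattice indices of rank~$N$, Conley and Raum computed this center for the maximal central extension of $\fsl_2\ltimes(\CC^2\otimes\CC^N)$. It is freely generated by the entries of a symmetric $N\times N$ matrix $Z$ and one Casimir element of degree $N+2$ \cite[Theorem~5.1]{CR10}. The associated algebras of invariant differential operators were then studied by Conley and Dahal \cite{CD15}.

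Kuga fiber varieties and Fourier--Jacobi expansions on other groups lead to Jacobi groups in which $\fsl_2$ is replaced by a semisimple Lie algebra $\fs$, and $\CC^2\otimes\CC^N$ by a symplectic $\fs$-module $V$ \cite{Sa80,Ik94}. The virtual copies of Borho \cite{Bo76}, Quesne \cite{Qu88}, and Campoamor-Stursberg and Low \cite{CL09} give the center once the analog of $\det Z$ has been inverted. The difficulty is to remove the denominators. When $\fs$ has rank exceeding~1, the poles of different Casimir elements can cancel.

Several cases with one-dimensional center occur as centralizers of minimal nilpotent elements. Panyushev, Premet, and Yakimova \cite{PPY07} proved that these centralizers have polynomial algebras of symmetric invariants outside type $E_8$, and reduced the remaining case, in which $(\fs,V)=(E_7,\CC^{56})$, to a problem on Weyl group invariants. Yakimova \cite{Ya07} showed that polynomiality fails there.

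In this paper we determine the center for all $\fs$ and $V$. Theorem~\ref{thm:center} is an isomorphism of Harish-Chandra type. It identifies the center with a base change of a Rees algebra of the Weyl group invariants, filtered by the moment maps of the constituents of $V$. The multiplicities of the constituents, which generalize the rank~$N$, enter only through the base change. Precise statements are in Section~\ref{sec:jacobi}.

In Section~\ref{sec:polynomial} we find all $V$ for which the center is polynomial, for every simple $\fs$. In particular, the theorem of Conley and Raum holds for every $N$, with $\operatorname{rank}\fs$ Casimir elements, if $(\fsl_2,\CC^2)$ is replaced by any irreducible symplectic representation of any simple Lie algebra other than $(E_7,\CC^{56})$.

One might expect the center to be at least finitely generated. In Section~\ref{sec:infinite} we prove this for $\operatorname{rank}\fs\le2$ and disprove it for $\fs=\fsl_2^{\oplus3}$. Nilpotent Lie algebras whose enveloping algebras have infinitely generated centers have long been known \cite[4.9.20]{Di96}. Our example is a Jacobi algebra built from three copies of the group of degree~1.

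Section~\ref{sec:casimir} contains the proof of Theorem~\ref{thm:center}. It does not use Sections~\ref{sec:polynomial} and~\ref{sec:infinite}.

\section{Jacobi algebras and their centers}\label{sec:jacobi}

We work over $\CC$, and write $\cS$, $\fU$, and $\fZ$ for the symmetric algebra, the enveloping algebra, and the center of the latter. Let $\fs$ be semisimple of rank $r$, with simply connected group $S$, Cartan subalgebra $\ft$, and Weyl group $W$. When convenient we identify $\fs$ with $\fs^*$ by the Killing form. Put
\[ I:=\CC[\fs^*]^S=\CC[\ft^*]^W. \]
The Harish-Chandra isomorphism $\gamma:\fZ(\fs)\to I$ is normalized so that $C$ acts by $\gamma(C)(\lambda)$ on modules of highest weight $\lambda-\rho$.

\begin{definition}
Let $V$ be a finite dimensional $\fs$-module with $V^\fs=0$ which admits an invariant symplectic form, and set $\fz:=\Lambda^2V/\fs\Lambda^2V$. The {\em Jacobi algebra} of $(\fs,V)$ is
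\[ \fg:=\fs\ltimes(V\oplus\fz), \]
where $\fz$ is central and $[v,w]$ is the class of $v\wedge w$ for $v,w\in V$.
\end{definition}

This is the maximal central extension of $\fs\ltimes V$. The space $\fz^*$ of indices consists of all invariant alternating forms on $V$. We set $A:=\cS(\fz)=\CC[\fz^*]$.

The {\em block} of a non-trivial irreducible module $E$ is $E$ itself if $E$ is symplectic, and $E\oplus E^*$ otherwise. We have
\[ V\cong U_1^{\oplus N_1}\oplus\cdots\oplus U_k^{\oplus N_k},\qquad N_i\ge1, \]
with pairwise non-isomorphic blocks $U_i$, and accordingly $\fz=\bigoplus\fz_i$. By Schur's lemma, $\fz_i^*$ is the space of symmetric $N_i\times N_i$ matrices, of alternating $2N_i\times2N_i$ matrices, or of all $N_i\times N_i$ matrices, as the underlying irreducible module is symplectic, orthogonal, or not self-dual. Let $\delta_i\in\cS(\fz_i)$ be the Pfaffian in the second case and the determinant in the others. It is irreducible of degree $N_i$, and $\omega\in\fz^*$ is non-degenerate if and only if no $\delta_i(\omega)$ vanishes. We write $\delta^m:=\prod\delta_i^{m_i}$, and a subscript $\delta$ indicates that all $\delta_i$ have been inverted.

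Fix a basis $v_a$ of $V$, and define $v^a\in V\otimes A_\delta$ by requiring $([v^a,v_b])_{a,b}$ to be the identity matrix. For $X\in\fs$, set
\begin{equation}\label{eq:eta}
 \eta(X):=\tfrac14\sum_a\bigl((Xv_a)v^a+v^a(Xv_a)\bigr),\qquad \nu(X):=X-\eta(X).
\end{equation}
The map $\nu$ extends to an embedding $\fU(\fs)\to\fU(\fg)_\delta$ (Lemma~\ref{lem:virtual}). For $f\in I$, put
\[ \Omega(f):=\nu\bigl(\gamma^{-1}f\bigr). \]

A block $U$ has an invariant symplectic form $\omega_U$, unique up to a scalar. Its moment map $\mu_U:U\to\fs^*$ is $\mu_U(u)(X):=\frac12\omega_U(Xu,u)$.

\begin{definition}
For $f\in I$, let $\deg_Uf$ be the degree in $t$ of the polynomial $f(x+t\mu_U(u))$ on $\fs^*\times U\times\CC$. For $m\in\ZZ_{\ge0}^k$, set
\[ I_m:=\{f\in I:\ \deg_{U_i}f\le m_i\text{ for all }i\},\qquad
   R:=\bigoplus_m z^mI_m\subseteq I[z_1,\ldots,z_k]. \]
\end{definition}

Note that $\deg_U(fg)=\deg_Uf+\deg_Ug$ and $\deg_Uf\le\deg f$. Each $I_m$ is a graded subspace of $I$, so $R$ is graded by the pairs $(m,\deg f)$. It does not depend on the $N_i$.

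\begin{theorem}\label{thm:center}
For every Jacobi algebra,
\[ \fZ(\fg)=\sum_m A\,\delta^m\,\Omega(I_m). \]
The element $\delta^m\Omega(f)$ lies in $\fU(\fg)$ if and only if $f\in I_m$. The map $a\otimes z^mf\mapsto a\,\delta^m\Omega(f)$ is an algebra isomorphism
\[ A\otimes_{\CC[z_1,\ldots,z_k]}R\ \cong\ \fZ(\fg),\qquad\text{where }z_i\mapsto\delta_i. \]
\end{theorem}

For $\fs=\fsl_2$ and $U=\CC^2$ we have $I=\CC[\lambda^2]$ and $\deg_U\lambda^2=1$. Hence $\fZ(\fg)=A[\det(Z)\,\Omega(\lambda^2)]$, which is \cite[Theorem~5.1]{CR10}.

\begin{corollary}\label{cor:number}
Let $Q:=R/(z_1,\ldots,z_k)$. The minimal number of generators of\/ $\fZ(\fg)$ is $\dim\fz$ plus that of $Q$. Thus the number of Casimir elements needed in addition to $\fz$ is independent of the $N_i$. The algebras $\fZ(\fg)$, $R$, and $Q$ are either all finitely generated or all not.
\end{corollary}

\begin{proof}
The three algebras are connected graded, so homogeneous elements generate one of them if and only if they span its augmentation ideal modulo the square of that ideal. The parts of $\fZ(\fg)$ and $R$ with $\deg f=0$ are $A$ and $\CC[z_1,\ldots,z_k]$, and $\fZ(\fg)/\fz\fZ(\fg)\cong Q$ by the theorem.
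\end{proof}

The stabilizers in $\fs$ of the points of a suitable dense open subset of $U$ are all conjugate \cite[\S7]{PV94}. For $\fs$ simple, we call $U$ {\em small} if this generic stabilizer is non-zero. The small blocks are listed in Table~\ref{tab}.

\begin{theorem}\label{thm:polynomial}
Let $\fs$ be simple. Then $\fZ(\fg)$ is a polynomial algebra if and only if at most one of the $U_i$ is small and none is the block of one of the following modules:
\begin{gather*}
 (\fsl_n,\CC^n),\ n\ge3;\qquad (\fsl_{2n+1},\Lambda^2\CC^{2n+1}),\ n\ge2;\\
 (\fso_9,\CC^{16});\qquad(\fso_{10},\CC^{16});\qquad(E_6,\CC^{27});\qquad(E_7,\CC^{56}).
\end{gather*}
In that case it is freely generated by a basis of $\fz$ and the $r$ Casimir elements
\begin{equation}\label{eq:casimirs}
 \Omega(f_j)\prod_i\delta_i^{\,\deg_{U_i}f_j},\qquad 1\le j\le r,
\end{equation}
where the $f_j$ are the basic invariants constructed in Section~\ref{sec:polynomial}.
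\end{theorem}

Of the six entries, only the last is a symplectic module. This gives the following.

\begin{corollary}
Let $\fs$ be simple, $E$ irreducible and symplectic, and $V=E\otimes\CC^N$ with $N\ge1$. Then $\fZ(\fg)$ is polynomial, on $r+\binom{N+1}2$ generators, if and only if $(\fs,E)\ne(E_7,\CC^{56})$.
\end{corollary}

\begin{theorem}\label{thm:infinite}
If $r\le2$, then $\fZ(\fg)$ is finitely generated. On the other hand, let $\fs=\fsl_2^{\oplus3}$, let $L_i$ be the standard module of its $i$th summand, and set
\[ V:=\bigoplus_{i\in\ZZ/3}\Bigl((L_i\otimes L_{i+1})^{\oplus2}\oplus(L_i\otimes\cS^2L_{i+1})\Bigr). \]
Then $\fg$ has dimension $57$ and\/ $\fZ(\fg)$ is not finitely generated.
\end{theorem}

\section{Polynomial centers}\label{sec:polynomial}

\subsection{Adapted invariants}

By a system of {\em basic invariants} we mean $r$ homogeneous generators $f_1,\ldots,f_r$ of $I$. We call the system {\em adapted} to $U$ if $\deg_U$ of every polynomial in the $f_j$ is the maximum of $\deg_U$ over its monomials. This holds in particular if the leading coefficients in $t$ of the $f_j(x+t\mu_U(u))$ are algebraically independent. In this subsection $\fs$ need not be simple.

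\begin{proposition}\label{prop:criterion}
The algebra $\fZ(\fg)$ is polynomial if and only if some system of basic invariants is adapted to all the $U_i$. It is then freely generated by a basis of $\fz$ and the elements~\eqref{eq:casimirs}.
\end{proposition}

\begin{proof}
Given such a system, each $I_m$ is spanned by the monomials it contains, and Theorem~\ref{thm:center} gives the stated generators.

Conversely, suppose that $\fZ(\fg)$ is polynomial. Its transcendence degree is $\dim\fz+r$, so by Corollary~\ref{cor:number} the algebra $Q$ has $r$ homogeneous generators $z^{m(j)}f_j$. They generate $R$ over $\CC[z_1,\ldots,z_k]$. Thus the $f_j$ are basic invariants, and $I_m$ is spanned by the monomials $\prod f_j^{n_j}$ with $\sum n_jm(j)\le m$. Letting all coordinates of $m$ but the $i$th grow shows that the system is adapted to $U_i$.
\end{proof}

For a subspace $\fa\subseteq\ft$, let $\deg_\fa f$ be the degree in $t$ of $f(\lambda+ta)$ on $\ft\times\fa\times\CC$. Let $\ord_\fa f$ be the order of vanishing of $f|_\ft$ at a general point of $\fa$. For homogeneous $f$ we have $f(\lambda+ta)=t^{\deg f}f(a+\lambda/t)$, and so
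\begin{equation}\label{eq:degord}
 \deg_\fa f=\deg f-\ord_\fa f.
\end{equation}
The subspace in the next lemma is the one attached to a symplectic representation by Knop \cite{Kn06}.

\begin{lemma}\label{lem:cartan}
Suppose that a generic stabilizer $\fh$ of $U$ is reductive in $\fs$ and normalized by $\ft$. Then $\deg_U=\deg_\fa$ for $\fa:=\ft\cap\fh^\perp$.
\end{lemma}

\begin{proof}
The normalizer of $\fh$ is an orthogonal sum of ideals $\fh\oplus\fc$, where $\fc$ consists of the elements of $\fh^\perp$ commuting with $\fh$. The algebra $\fc$ is reductive, with Cartan subalgebra $\fa$.

The subspace $U^\fh$ is symplectic and $\fc$-stable, and $\mu_U$ maps it into $\fc$. Let $u\in U^\fh$ have stabilizer exactly $\fh$. An element $X\in\fc$ is orthogonal to the image of the differential of $\mu_U|_{U^\fh}$ at $u$ only if $\omega_U(Xu,U^\fh)=0$, that is, only if $X\in\fc\cap\fh=0$. Hence $\mu_U(U^\fh)$ is dense in $\fc$. As $S\cdot U^\fh$ is dense in $U$, the sets $\mu_U(U)$ and $S\cdot\fa$ have the same closure.

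It follows that for homogeneous $f$, the number $\deg f-\deg_Uf$ is the order of $f$, as a function on $\fs$, at a general point $a\in\fa$. Let $\fl$ be the centralizer of $a$. Since $S\times\fl\to\fs$ is a submersion at $(1,a)$, restriction to $\fl$ preserves this order. The homogeneous Taylor components of $f|_\fl$ at $a$ are $\fl$-invariant, so by Chevalley's theorem restriction to $\ft$ preserves it also. Now apply~\eqref{eq:degord}.
\end{proof}

Part~(i) of the following lemma is modeled on the criterion for good generating systems in \cite{PPY07}. Let $n_\fa$ be the number of positive roots vanishing on $\fa$.

\begin{lemma}\label{lem:tests}
Suppose that $\deg_U$ is a positive multiple of $\deg_\fa$, and let $f_1,\ldots,f_r$ be basic invariants.
\begin{enumerate}
\item[(i)] If $\sum_j\ord_\fa f_j\ge n_\fa+\operatorname{codim}\fa$, then equality holds and the system is adapted to $U$.
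\item[(ii)] If the system is adapted to $U$, then the image of $\fa$ under $(f_1,\ldots,f_r)$ is a coordinate subspace of\/ $\CC^r$, and $I|_\fa$ is polynomial on $\dim\fa$ generators.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose linear coordinates $(a,y)$ on $\ft$ with $\fa=\{y=0\}$, and let $f_j^\circ$ be the component of $f_j$ of lowest degree in $y$. The Jacobian of the $f_j$ has no component of $y$-degree below $\sum\ord_\fa f_j-\operatorname{codim}\fa$, and its component of that degree is the Jacobian of the $f_j^\circ$. But the Jacobian of the $f_j$ is a non-zero multiple of the product of the positive roots, so it has order $n_\fa$. Hence equality holds and the $f_j^\circ$ are algebraically independent. The order of a polynomial in the $f_j$ is therefore the least order of its monomials. Apply~\eqref{eq:degord} to each homogeneous component.

(ii) A homogeneous $f$ vanishes on $\fa$ if and only if $\deg_\fa f<\deg f$, hence if and only if each of its monomials vanishes on $\fa$. So the kernel of $I\to\CC[\fa]$ is generated by some of the $f_j$. Finally, the map $\fa\to\ft/W$ is finite.
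\end{proof}

\subsection{Small blocks}

Now let $\fs$ be simple. Elashvili \cite{El72} determined all $\fs$-modules with non-zero generic stabilizer, together with the stabilizers; see also \cite[\S7]{PV94}. Up to automorphisms of $\fs$, the blocks among them are those of the modules $E$ in Table~\ref{tab}. In particular, row~2 includes the half-spin modules of $\fso_8$.

\begin{table}[ht]
\centering\small
\begin{tabular}{rllll}
 & $\fs$ & $E$ & $\fh$ & $\fa$\\ \hline
1 & $\fsp_{2n}$, $n\ge1$ & $\CC^{2n}$ & not reductive & $(a,0,\ldots,0)$\\
2 & $\fso_n$, $n\ge7$ & $\CC^n$ & $\fso_{n-2}$ & $(a,0,\ldots,0)$\\
3 & $\fsl_{2n}$, $n\ge2$ & $\Lambda^2$ & $\fsl_2^{\oplus n}$ & $(a_1,a_1,\ldots,a_n,a_n)$\\
4 & $\fsl_6$ & $\Lambda^3$ & $\fsl_3^{\oplus2}$ & $(a,a,a,-a,-a,-a)$\\
5 & $\fsp_4$ & $\Lambda^2_0$ & $\fsl_2$ & $(a,a)$\\
6 & $\fsp_6$ & $\Lambda^3_0$ & $\fsl_3$ & $(a,a,a)$\\
7 & $\fso_7$ & spin & $\fsl_3$ & $(a,a,a)$\\
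8 & $\fso_{11}$ & spin & $\fsl_5$ & $(a,a,a,a,a)$\\
9 & $\fso_{13}$ & spin & $\fsl_3^{\oplus2}$ & $(a,a,a,b,b,b)$\\
10 & $\fso_{12}$ & half-spin & $\fsl_6$ & $(a,a,a,a,a,a)$\\
11 & $\fsp_6$ & $\Lambda^2_0$ & $\CC(1,1,1)\subset\ft$ & $x_1+x_2+x_3=0$\\
12 & $G_2$ & $\CC^7$ & $\fsl_2$ (long roots) & dimension 1\\
13 & $F_4$ & $\CC^{26}$ & $\fsl_3$ (long roots) & dimension 2\\ \hline
14 & $\fsl_n$, $n\ge3$ & $\CC^n$ & $\fsl_{n-1}$ & $(a,\ldots,a,b)$\\
15 & $\fsl_{2n+1}$, $n\ge2$ & $\Lambda^2$ & $\fsl_2^{\oplus n}$ & $(a_1,a_1,\ldots,a_n,a_n,b)$\\
16 & $\fso_9$ & spin & $\fsl_3$ & $(a,a,a,b)$\\
17 & $\fso_{10}$ & half-spin & $\fsl_4$ & $(a,a,a,a,b)$\\
18 & $E_6$ & $\CC^{27}$ & $\fso_8$ & dimension 2\\
19 & $E_7$ & $\CC^{56}$ & $E_6$ & dimension 1
\end{tabular}
\caption{Modules $E$ with small block, and the generic stabilizer $\fh$ of the block.}\label{tab}
\end{table}

In the classical types we use the standard coordinates $x_i$ on $\ft$, with $\sum x_i=0$ in type $A$. Outside rows 1 and~11, $\fh$ is the derived algebra of a Levi subalgebra with center $\fa$. Lemma~\ref{lem:cartan} gives $\deg_U=\deg_\fa$ in rows 2--19.

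\begin{proposition}\label{prop:good}
The blocks in rows 1--13 admit adapted basic invariants. In row~1, $\deg_U=\frac12\deg_\fa$.
\end{proposition}

\begin{proof}
Write $e_j$ for the elementary symmetric polynomials in the $x_i^2$, and $\Pf$ for $\prod x_i$.

{\em Rows 1 and 2.} Take the usual basic invariants: the $e_j$, with $e_r$ replaced by $\Pf$ in type $D$. Along $\fa$ they have leading terms $t^2a^2e_{j-1}(x_2^2,\ldots,x_r^2)$ and $ta\,x_2\cdots x_r$, whose coefficients are algebraically independent. This settles row~2.

In row~1, $\mu_U(u)$ is the rank one map $w\mapsto c\,\omega_U(w,u)u$, for a constant $c\ne0$. So $\det(T-x-t\mu_U(u))$ has degree at most~1 in $t$. For $x\in\ft$, the coefficient of $t$ is a non-zero constant times
\[ \sum_ix_iu_iu_{-i}\prod_{j\ne i}(T^2-x_j^2). \]
For fixed regular $x$ this runs over all polynomials of degree less than $n$ in $T^2$. Hence $\deg_Ue_j=1$, with algebraically independent leading coefficients. Comparison with the previous paragraph gives $\deg_U=\frac12\deg_\fa$.

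{\em Rows 3--9.} Set $p:=\prod(T-x_i)$ in type $A$ and $p:=\prod(T-x_i^2)$ otherwise. Its non-constant coefficients are basic invariants. At each point of $\fa$ we have $p=q_0^h$ with $q_0$ monic of degree $l$, where $(h,l)$ is respectively
\[ (2,n),\ (3,2),\ (2,1),\ (3,1),\ (3,1),\ (5,1),\ (3,2). \]
Expand $p$ in powers of its approximate $h$th root, in the sense of \cite{AM73}:
\[ p=q^h+\sum_{j=2}^hr_jq^{h-j},\qquad q\text{ monic of degree }l,\quad\deg r_j<l. \]
This expansion is unique, and the coefficients of $q$ and the $r_j$ arise from those of $p$ by a homogeneous triangular substitution. So the non-constant ones are again basic invariants.

Substitute $x=a+\epsilon\lambda$ with $a\in\fa$. Then $p$ is a product of $h$ polynomials, each congruent to $q_0$, and hence to $q$, modulo $\epsilon$. Thus $p\in(q,\epsilon)^h$ in $\CC[\epsilon][T]$, and uniqueness of $q$-adic expansions shows that $\epsilon^j$ divides $r_j$. The sum of the orders of our invariants is therefore at least
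\[ l(2+\cdots+h)=l\tbinom h2+l(h-1)=n_\fa+\operatorname{codim}\fa, \]
and Lemma~\ref{lem:tests}(i) applies. We use the same lemma in the remaining rows.

{\em Row 10.} Put $c:=e_1/6$ and $y_i:=x_i^2-c$, and define $s_j\in I$ by
\[ \prod_i(1+y_iT)^{1/2}=\sum_js_jT^j. \]
Then $s_1=0$, $\ord_\fa s_j\ge j$, and $c,s_2,\ldots,s_5,\Pf$ are basic invariants. Near a non-zero point of $\fa$ we have $\Pf=\sum_js_jc^{3-j}$, as the two sides have the same square and agree on $\fa$. Consequently
\[ g_4:=\Pf-c^3-cs_2-s_3,\qquad g_5:=cg_4-s_4,\qquad g_6:=cg_5-s_5 \]
satisfy $\ord_\fa g_j\ge j$. The orders of the basic invariants $c,s_2,s_3,g_4,g_5,g_6$ add up to at least $20=15+5$.

{\em Row 11.} Take $e_1$, $e_1^2-4e_2$, and $e_3$. The second is $\prod(x_1\pm x_2\pm x_3)$, of order $1=0+1$.

{\em Row 12.} Subtract a multiple of the cube of the quadratic invariant from the sextic one, so that the latter vanishes on $\fa$. Since $\fa$ is a mirror of $W$, its order is then at least $2=1+1$.

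{\em Row 13.} Here $W=W'\rtimes\mathfrak S_3$, where $W'\cong W(D_4)$ is generated by the reflections in the short roots, and $\mathfrak S_3$ is the Weyl group of $\fh$, acting by triality. Basic invariants of $W'$ can be chosen so that $\mathfrak S_3$ fixes those of degrees 2 and~6, while the two quartics span its reflection representation. As $\mathfrak S_3$ fixes $\fa$ pointwise, the quartics vanish on $\fa$. The remaining basic invariants of $W$ are a quadratic and a cubic form in these quartics. Their orders add up to at least $5=3+2$.
\end{proof}

For example, in row~10 with $V=E$, the Casimir elements have degrees $\deg f_j+\deg_Uf_j=4,6,9,8,11,14$. These agree with the entry for $E_7$ in \cite[Table~1]{PPY07}. That paper also covers rows 1, 4, and~6 for $V=E$.

\begin{proposition}\label{prop:bad}
The blocks in rows 14--19 do not admit adapted basic invariants.
\end{proposition}

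\begin{proof}
For rows 14--18 we show that $I|_\fa$ is not polynomial and apply Lemma~\ref{lem:tests}(ii). Define $p$ as above. In rows 14 and~15, $b$ is the only simple root of $p$ at a general point of $\fa$, so it lies in the fraction field of $I|_\fa$. It is integral over $I|_\fa$, but $I$ has no elements of degree~1. Thus $I|_\fa$ is not normal. In rows 16 and~17 the same argument applies to $b^2$, which is not a multiple of the quadratic invariant.

In row~18 there are coordinates $y_1,y_2,y_3$ on $\fa$, with sum zero, in which the weights of $\CC^{27}$ restrict to the $2y_i$ with multiplicity~1 and the $-y_i$ with multiplicity~8. The $j$th power sum of the weights restricts to $(2^j+8(-1)^j)\sum y_i^j$. This is non-zero for $j=2$ and~$5$, and for $j=6$ it is not a multiple of $(\sum y_i^2)^3$. As the degrees of $E_6$ begin $2,5,6$, the algebra $I|_\fa$ needs at least three generators, whereas $\dim\fa=2$.

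In row~19, the Jacobi algebra of $(E_7,\CC^{56})$ is the centralizer of a minimal nilpotent element of $E_8$. Yakimova \cite{Ya07} proved that its algebra $\cS(\fg)^\fg$ is not polynomial. This algebra is isomorphic to $\fZ(\fg)$ by Duflo's theorem (see Section~\ref{ssec:duflo}), so Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
If $U$ is not small, then $\deg_U=\deg$ by Lemma~\ref{lem:cartan}, and every system of basic invariants is adapted to $U$. By Propositions~\ref{prop:criterion}, \ref{prop:good}, and~\ref{prop:bad}, it remains to show that no system is adapted to two different blocks from rows 1--13.

Suppose that $f_1,\ldots,f_r$ is such a system, with $f_1$ quadratic, and let $\fa$ and $\fa'$ be the two subspaces. They are non-zero and spanned by real vectors, so $f_1$ vanishes on neither. By Lemma~\ref{lem:tests}(ii), both of their images in $\CC^r$ contain $(1,0,\ldots,0)$. Hence $W\fa\cap\fa'\ne0$. We check that this never happens.

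For $\fsl_6$, a non-zero vector of row~4 has eigenvalues of odd multiplicity, unlike those of row~3. For $\fsp_4$, $\fsp_6$, and $\fso_n$, a non-zero vector of row 1 or~2 has exactly one non-zero coordinate. This is false in rows 5--11, and also on the half-spin lines $\CC(1,\ldots,1,\pm1)$ of $\fso_8$ and $\fso_{12}$. The two half-spin lines are separated by the sign of $\Pf/e_1^{r/2}$. Finally, rows 6 and~11 are separated because $\pm1\pm1\pm1\ne0$. There are no other pairs.
\end{proof}

Row~14 corresponds to the Jacobi groups of $\mathrm{SU}(p,q)$, and shows how far from polynomial the center can be.

\begin{proposition}
For $\fs=\fsl_n$ with $n\ge3$ and $V=(\CC^n\oplus\CC^{n*})^{\oplus N}$, the algebra $R$ is the algebra of covariants of a binary form of degree $n$, with $z$ corresponding to the form itself.
\end{proposition}

\begin{proof}
Regard $f\in I$ as a translation invariant symmetric polynomial in $x_1,\ldots,x_n$. Then $\deg_Uf$ is its degree in $x_n$, which is its total degree in the elementary symmetric polynomials. Write $z\prod(T-x_i)=\sum c_jT^{n-j}$. We find that $z^mI_m$ consists of the forms of degree $m$ in $c_0,\ldots,c_n$ invariant under translation of $T$. These are the leading coefficients of the covariants of degree~$m$, and a covariant is determined by its leading coefficient.
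\end{proof}

For $n=3,4,5,6$ the covariants have $4,5,23,26$ minimal generators \cite{GY03}. So for every $N$, exactly $3,4,22,25$ Casimir elements are needed.

\section{Infinitely generated centers}\label{sec:infinite}

In this section we prove Theorem~\ref{thm:infinite}. The example is arranged so that $R$ contains a degenerate version of Zariski's infinitely generated ring of plane curves through twelve points of a cubic \cite{Za62}. Our cubic is a triangle, and the twelve points come together in pairs.

Let $\fs=\fsl_2^{\oplus3}$ and $V$ be as in the theorem. Let $\pm\varepsilon_i$ be the weights of $L_i$, write $\lambda=\sum\lambda_i\varepsilon_i$, and put $q_i:=\lambda_i^2$, so that $I=\CC[q_1,q_2,q_3]$. The module $V$ is the sum of six blocks, each of multiplicity one. Hence $\dim\fg=9+42+6=57$.

\begin{lemma}\label{lem:orders}
Let $U$ be $(L_i\otimes L_{i+1})^{\oplus2}$ or $L_i\otimes\cS^2L_{i+1}$, and set $w:=q_{i+1}-q_i$ or $w:=q_{i+1}-4q_i$, respectively. For homogeneous $f\in I$, the number $\ord_Uf:=\deg f-\deg_Uf$ is the minimum of $b+2c$ over the monomials $q_i^aw^bq_{i+2}^c$ of $f$.
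\end{lemma}

\begin{proof}
The highest weight $\chi$ of $U$ is $\varepsilon_i+\varepsilon_{i+1}$ or $\varepsilon_i+2\varepsilon_{i+1}$. Let $U'$ be the sum of the weight spaces of weights $\pm\chi$; it has codimension~4. Take $u=(v_\chi,v_{-\chi})$ in the first case and $u=v_\chi+v_{-\chi}$ in the second, where $v_{\pm\chi}$ are non-zero weight vectors. The four root vectors of the summands $i$ and $i+1$ of $\fs$ carry $u$ to a basis of the sum of the other weight spaces. The same then holds for general $u\in U'$. Therefore $S\cdot U'$ is dense in $U$, and the generic stabilizer is spanned by $\ker\chi$ and the third summand of $\fs$.

By Lemma~\ref{lem:cartan}, $\ord_U=\ord_\fa$ for $\fa=\CC\chi$. At a non-zero point of $\fa$ the functions $\lambda_i,w,\lambda_{i+2}$ are local coordinates, and $\fa$ is given by $w=\lambda_{i+2}=0$.
\end{proof}

Let $M(d,n)$ be the space of forms of degree $d$ in $q_1,q_2,q_3$ with $\ord_U\ge2n$ for all six blocks. Put $\Delta:=q_1q_2q_3$. It has order~2 for each block, so for $n\ge1$ the multiples of $\Delta$ in $M(d,n)$ form the subspace $\Delta M(d-3,n-1)$.

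\begin{lemma}\label{lem:zariski}
Let $n\ge1$. Every element of $M(4n,n)$ is divisible by $\Delta$, but some element of $M(4n+1,n)$ is not.
\end{lemma}

\begin{proof}
Let $f\in M(d,n)$ with $d\ge4n$. By Lemma~\ref{lem:orders},
\begin{equation}\label{eq:sides}
 f|_{q_{i+2}=0}=(q_{i+1}-q_i)^{2n}(q_{i+1}-4q_i)^{2n}\,g_i(q_i,q_{i+1}),
\end{equation}
where $g_i$ is a form of degree $d-4n$. Moreover, $\Delta$ divides $f$ if and only if all $g_i$ vanish. Let $c_i$ be the coefficient of $q_i^d$ in $f$.

If $d=4n$, then~\eqref{eq:sides} gives $c_{i+1}=g_i$ and $c_i=16^ng_i$. Going around the triangle, $c_1=16^{3n}c_1$. So all $c_i$ and all $g_i$ vanish.

Suppose that $d>4n$. Each $c_i$ can be computed from both $g_i$ and $g_{i-1}$. This imposes three linear conditions on $(g_1,g_2,g_3)$, which are independent because they involve disjoint pairs of coefficients. Hence
\begin{equation}\label{eq:step}
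 \dim M(d,n)-\dim M(d-3,n-1)\le3(d-4n).
\end{equation}
On the other hand, there are $n(n+1)$ pairs $(b,c)$ of non-negative integers with $b+2c<2n$, so
\[ \dim M(d,n)\ge\psi(d,n):=\tbinom{d+2}2-6n(n+1). \]
Now $\dim M(d,0)=\psi(d,0)$ and $\psi(d,n)-\psi(d-3,n-1)=3(d-4n)$. Induction on $n$ gives $\dim M(d,n)=\psi(d,n)$ for all $d>4n$, with equality in~\eqref{eq:step}. For $d=4n+1$, the multiples of $\Delta$ thus have codimension~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Corollary~\ref{cor:number} we may work with $R$. In the example, $M(4n,n)$ is the component of $R$ with $m=(6n,\ldots,6n)$ and $\deg f=8n$. So $B:=\bigoplus_{n\ge0}M(4n,n)$ is the algebra of invariants of a diagonalizable group acting on $R$. If $R$ were finitely generated, $B$ would be generated by its components of index at most $n$, for some $n\ge1$. By the first part of Lemma~\ref{lem:zariski}, $\Delta^2$ would then divide every element of $M(4n+4,n+1)$. But this space contains $\Delta M(4n+1,n)$, contradicting the second part.

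Now let $r\le2$, with $V$ arbitrary. A weighted homogeneous polynomial in at most two variables factors into variables and binomials of bounded degree. So there is a bound $D$ on the degrees of the irreducible homogeneous elements of $I$. Since each $\deg_{U_i}$ is additive on products, $R$ is generated by the $z_i$ and the components with $\deg f\le D$ and all $m_i\le D$. These span a finite dimensional space.
\end{proof}

Two questions remain. We have not decided whether $\fZ(\fg)$ is finitely generated for all $V$ when $\fs$ is simple. For non-simple $\fs$, we have not turned the criterion of Proposition~\ref{prop:criterion} into a list.

\section{The Casimir elements}\label{sec:casimir}

We now prove Theorem~\ref{thm:center}. We first describe the localized center, then compute the poles of symmetric invariants, and finally transfer the result to $\fU(\fg)$.

\subsection{The virtual copy}

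The following lemma is the construction of \cite{Bo76,Qu88,CL09}, which is applied to $\fsl_2$ in \cite[Section~5.1]{CR10}. We include the proof to fix normalizations.

Write the points of $\fg^*$ as $(x,\phi,\omega)\in\fs^*\times V^*\times\fz^*$. For non-degenerate $\omega$, define $\mu(\phi,\omega)\in\fs^*$ by
\[ \mu(\phi,\omega)(X):=\tfrac12\omega(Xv,v),\qquad\text{where }\phi=\omega(v,\cdot\,). \]
For $P=\sum a_j\otimes f_j\in A_\delta\otimes I$, set
\[ \Omega(P):=\sum a_j\Omega(f_j),\qquad
   P^\flat(x,\phi,\omega):=\sum a_j(\omega)f_j\bigl(x-\mu(\phi,\omega)\bigr). \]

\begin{lemma}\label{lem:virtual}
The maps $\eta$ and $\nu$ are Lie algebra homomorphisms, and $\nu$ extends to an embedding of\/ $\fU(\fs)$. The maps $P\mapsto\Omega(P)$ and $P\mapsto P^\flat$ are isomorphisms from $A_\delta\otimes I$ onto the center of\/ $\fU(\fg)_\delta$ and onto $\cS(\fg)_\delta^\fg$, respectively.
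\end{lemma}

\begin{proof}
For $w\in V$ we have $\sum[v^a,w]v_a=w$ and $\sum[v_a,w]v^a=-w$. Together with $[Xv_a,w]=-[v_a,Xw]$, these give $[\eta(X),w]=Xw$. So $\nu(\fs)$ commutes with $\fU(V\oplus\fz)_\delta$. As~\eqref{eq:eta} is independent of the basis, $\eta$ is $\fs$-equivariant. Thus
\[ [\eta(X),\eta(Y)]=[X,\eta(Y)]=\eta([X,Y]), \]
and likewise $[\nu(X),\nu(Y)]=[X,\nu(Y)]=\nu([X,Y])$.

By the Poincar\'e--Birkhoff--Witt theorem, $\nu\otimes1$ is an algebra isomorphism from $\fU(\fs)\otimes\fU(V\oplus\fz)_\delta$ to $\fU(\fg)_\delta$. The second factor has center $A_\delta$, since $\ad v^a$ acts on ordered monomials in the $v_b$ as $\partial/\partial v_a$. This proves the statement on $\Omega$.

The same argument applies to the Poisson algebra $\cS(\fg)_\delta$. There the expression for $\eta(X)$ in~\eqref{eq:eta} is the function $\mu(\phi,\omega)(X)$.
\end{proof}

\subsection{Poles along the discriminant}

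\begin{lemma}\label{lem:poles}
Fix $i$ and put $U:=U_i$. Let $\{f_j\}$ be a vector space basis of $I$ containing a basis of $\{f:\deg_Uf\le n\}$ for every $n$. If $P=\sum a_j\otimes f_j$ with $a_j\in A_\delta$, then
\[ \ord_{\delta_i}P^\flat=\min_j\bigl(\ord_{\delta_i}a_j-\deg_Uf_j\bigr). \]
\end{lemma}

\begin{proof}
Write $V=U\oplus V'$, fix an invariant symplectic form $\omega'$ on $V'$, and put $\omega_\epsilon:=\epsilon\omega_U\oplus\omega'$. The group $\Gamma:=\operatorname{Aut}_\fs(V)$ is a product of general linear groups. Consider the map
\[ \Gamma\times\CC\times\fs^*\times V^*\to\fg^*,\qquad
   (g,\epsilon,x,\phi)\mapsto(x,g\phi,g\omega_\epsilon). \]
It pulls $\delta_i$ back to $\epsilon$ times a unit, and the other $\delta_{i'}$ to units. In each of the three kinds of matrix spaces, the matrices of a given rank form one $\Gamma$-orbit. So the divisor $\epsilon=0$ dominates the irreducible divisor $\delta_i=0$. It follows that $\ord_{\delta_i}$ of any element of $\cS(\fg)_\delta$ is the order in $\epsilon$ of its pullback.

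Write $\phi=\omega_U(u,\cdot\,)+\phi'$ with $u\in U$ and $\phi'\in V'^*$. Then
\[ \mu(g\phi,g\omega_\epsilon)=\mu(\phi,\omega_\epsilon)=\epsilon^{-1}\mu_U(u)+\mu(\phi',\omega'). \]
In terms of the new variable $x':=x-\mu(\phi',\omega')$, the pullback of $P^\flat$ is
\[ \sum_ja_j(g\omega_\epsilon)\,f_j\bigl(x'-\epsilon^{-1}\mu_U(u)\bigr). \]
Each non-zero summand has order $\ord_{\delta_i}a_j-\deg_Uf_j$. Its leading coefficient is a non-zero function of $g$ times the leading coefficient $\bar f_j(x',u)$ of $f_j(x'+t\mu_U(u))$.

The $\bar f_j$ belonging to a fixed value of $\deg_Uf_j$ are linearly independent, by the choice of basis. Moreover, $\bar f_j$ is homogeneous of degree $2\deg_Uf_j$ in $u$. Hence all the $\bar f_j$ are linearly independent, and the terms of lowest order cannot cancel.
\end{proof}

Choose a graded complement $H_i$ of $\delta_i\cS(\fz_i)$ in $\cS(\fz_i)$, and put $H:=\bigotimes_iH_i$. Then $A=\bigoplus_m\delta^mH$.

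\begin{proposition}\label{prop:classical}
The function $P^\flat$ is a polynomial if and only if $P\in\bigoplus_m\delta^mH\otimes I_m$.
\end{proposition}

\begin{proof}
Setting $\phi=0$ recovers $P$ from $P^\flat$, so we may assume that $P\in A\otimes I$. By Lemma~\ref{lem:poles}, $P^\flat$ has no pole along $\delta_i=0$ if and only if $P$ lies in
\[ \sum_n\delta_i^nA\otimes\{f:\deg_{U_i}f\le n\}
   =\bigoplus_m\delta^mH\otimes\{f:\deg_{U_i}f\le m_i\}. \]
There are no other possible poles. Intersect these spaces over $i$.
\end{proof}

\subsection{Passage to the enveloping algebra}\label{ssec:duflo}

We use Duflo's theorem in the following form \cite[Sections 10.3 and~10.4]{Di96}; see also \cite{Du77}. For any finite dimensional complex Lie algebra $\fg$, there is an algebra isomorphism $D:\fZ(\fg)\to\cS(\fg)^\fg$ with this property: if $\xi\in\fg^*$ is regular and $\fp$ is a solvable polarization at $\xi$, then each $C\in\fZ(\fg)$ acts by the scalar $D(C)(\xi)$ on the module induced from the character
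\begin{equation}\label{eq:twist}
 Y\mapsto\xi(Y)+\tfrac12\tr\bigl(\ad_{\fg/\fp}Y\bigr)
\end{equation}
of $\fp$.

\begin{lemma}\label{lem:duflo}
If $P\in A_\delta\otimes I$ and $\Omega(P)\in\fU(\fg)$, then $D(\Omega(P))=P^\flat$.
\end{lemma}

\begin{proof}
Let $\xi=(\lambda,0,\omega)$, with $\lambda\in\ft^*$ regular and $\omega$ non-degenerate. By Lemma~\ref{lem:virtual}, an element of $\cS(\fg)_\delta^\fg$ is determined by its values at such points. The stabilizer of $\xi$ is $\ft\oplus\fz$. As there are $r+\dim\fz$ algebraically independent rational invariants, $\xi$ is regular.

Let $\fb=\ft\oplus\fn$ be the positive Borel subalgebra of $\fs$. By Borel's fixed point theorem, there is a $\fb$-stable Lagrangian subspace $V_+$ of $(V,\omega)$. Then $\fp:=\fb\oplus V_+\oplus\fz$ is a solvable polarization at $\xi$. Let $\mathbf1$ be the generator of the module induced from~\eqref{eq:twist}. Since $\fz$ acts through $\omega$, this is a $\fU(\fg)_\delta$-module.

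Choose a symplectic basis $p_a,q_a$ of $V$ consisting of weight vectors, with $p_a\in V_+$ of weight $\chi_a$ and $\omega(p_a,q_a)=1$. The vector $\mathbf1$ is killed by $\fn$ and $V_+$, and it has weight $\lambda-\rho-\frac12\sum\chi_a$.

For $X\in\fb$, the vector $\eta(X)\mathbf1$ lies in the Fock module $\fU(V\oplus\fz)\mathbf1$ and is killed by $V_+$. It is therefore a multiple of $\mathbf1$. The multiple is a character of $\fb$, so $\eta(\fn)\mathbf1=0$. For $X\in\ft$, (\ref{eq:eta}) gives
\[ \eta(X)\mathbf1=-\tfrac12\sum_a\chi_a(X)(p_aq_a+q_ap_a)\mathbf1
   =-\tfrac12\sum_a\chi_a(X)\,\mathbf1. \]
Thus $\mathbf1$ is a highest weight vector for $\nu(\fs)$, of weight $\lambda-\rho$. Hence $\Omega(P)$ acts on it by $\sum a_j(\omega)f_j(\lambda)=P^\flat(\xi)$, and this scalar must be $D(\Omega(P))(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
By Lemma~\ref{lem:virtual}, every element of $\fZ(\fg)$ is $\Omega(P)$ for a unique $P$, and by Lemma~\ref{lem:duflo} the function $P^\flat$ is then a polynomial. Conversely, suppose that $P^\flat$ is a polynomial. Since $D$ is surjective, $P^\flat=D(\Omega(P'))$ for some $\Omega(P')\in\fZ(\fg)$, and Lemma~\ref{lem:duflo} forces $P'=P$. Proposition~\ref{prop:classical} now gives
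\[ \fZ(\fg)=\bigoplus_m\delta^mH\,\Omega(I_m)\ \cong\ H\otimes R. \]
As $1\in H$ and $A=H\otimes\CC[\delta_1,\ldots,\delta_k]$, all three assertions follow.
\end{proof}

\begin{thebibliography}{PPY07}

\bibitem[AM73]{AM73}
S.~S. Abhyankar and T.~T. Moh, \emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I}, J. Reine Angew. Math. \textbf{260} (1973), 47--83.

\bibitem[BS98]{BS98}
R.~Berndt and R.~Schmidt, \emph{Elements of the Representation Theory of the Jacobi Group}, Progr. Math., vol.~163, Birkh\"auser, Basel, 1998.

\bibitem[Bor76]{Bo76}
W.~Borho, \emph{Primitive und vollprimitive Ideale in Einh\"ullenden von $\mathfrak{so}(5,\mathbb C)$}, J. Algebra \textbf{43} (1976), 619--654.

\bibitem[CSL09]{CL09}
R.~Campoamor-Stursberg and S.~G. Low, \emph{Virtual copies of semisimple Lie algebras in enveloping algebras of semidirect products and Casimir operators}, J. Phys. A \textbf{42} (2009), 065205.

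\bibitem[CD15]{CD15}
C.~H. Conley and R.~Dahal, \emph{Centers and characters of Jacobi group-invariant differential operator algebras}, J. Number Theory \textbf{148} (2015), 40--61.

\bibitem[CR10]{CR10}
C.~H. Conley and M.~Raum, \emph{Harmonic Maa\ss-Jacobi forms of degree 1 with higher rank indices}, arXiv preprint, December 2010.

\bibitem[Dix96]{Di96}
J.~Dixmier, \emph{Enveloping Algebras}, Grad. Stud. Math., vol.~11, Amer. Math. Soc., Providence, 1996.

\bibitem[Duf77]{Du77}
M.~Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 265--288.

\bibitem[Ela72]{El72}
A.~G. Elashvili, \emph{Canonical form and stationary subalgebras of points of general position for simple linear Lie groups}, Funct. Anal. Appl. \textbf{6} (1972), 44--53.

\bibitem[GY03]{GY03}
J.~H. Grace and A.~Young, \emph{The Algebra of Invariants}, Cambridge University Press, Cambridge, 1903.

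\bibitem[Ike94]{Ik94}
T.~Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994), 615--636.

\bibitem[Kno06]{Kn06}
F.~Knop, \emph{Classification of multiplicity free symplectic representations}, J. Algebra \textbf{301} (2006), 531--553.

\bibitem[PPY07]{PPY07}
D.~Panyushev, A.~Premet, and O.~Yakimova, \emph{On symmetric invariants of centralisers in reductive Lie algebras}, J. Algebra \textbf{313} (2007), 343--391.

\bibitem[PV94]{PV94}
V.~L. Popov and E.~B. Vinberg, \emph{Invariant theory}, Algebraic Geometry IV, Encyclopaedia Math. Sci., vol.~55, Springer, Berlin, 1994.

\bibitem[Sat80]{Sa80}
I.~Satake, \emph{Algebraic Structures of Symmetric Domains}, Iwanami Shoten and Princeton University Press, 1980.

\bibitem[Yak07]{Ya07}
O.~Yakimova, \emph{A counterexample to Premet's and Joseph's conjectures}, Bull. Lond. Math. Soc. \textbf{39} (2007), 749--754.

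\bibitem[Zar62]{Za62}
O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. (2) \textbf{76} (1962), 560--615.

\end{thebibliography}
\end{document}
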